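# The Lambert problem with drag: sharp conditions for existence and uniqueness, and multi-revolution arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ureña proved that the Lambert problem with a bounded, sufficiently regular drag coefficient $D(x)$ always has solutions making less than one turn. He asked whether his hypotheses are needed, whether the solutions are unique, and what happens for more than one turn. We prove existence for every continuous $D(x)=o(|x|^{-3/2})$ at the origin, with no condition at infinity. The result also covers velocity-dependent drags, and the exponents are optimal. For constant drag, uniqueness holds for all data when the transfer angle is at most $\pi$, and it fails for every angle between $\pi$ and $2\pi$. Finally, we construct pairs of multi-revolution solutions and, for constant drag, determine the largest attainable angle up to an absolute additive constant.

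## 1. Known and new results

Identify the plane with $\mathbb C$, with real inner product $\langle\cdot,\cdot\rangle$, and consider
$$\ddot x+D(t,x,\dot x)\,\dot x=-\frac{x}{|x|^3}.\tag{K}$$
Throughout, $D:\mathbb R\times(\mathbb C\setminus\{0\})\times\mathbb C\to[0,\infty)$ is continuous. Solutions are $C^2$ and avoid the origin. Write $x=re^{i\theta}$ with $\theta$ continuous, and $v=\dot x$.

Given $r_A,r_B,T>0$ and $\Theta\in\mathbb R$, an *arc* is a solution of (K) on $[0,T]$ with
$$r(0)=r_A,\qquad r(T)=r_B,\qquad \theta(0)=0,\qquad\theta(T)=\Theta .$$
For $0<\Theta<2\pi$, the angles $\Theta$ and $\Theta-2\pi$ describe the two directions of travel between the same endpoints.

**Known results.** For $D\equiv0$, there is exactly one arc if $|\Theta|<2\pi$. For larger angles and endpoints not collinear with the origin, there are zero, one or two arcs, according to the size of $T$. These results are due to Simó [S] and Albouy–Ureña [AU].

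With drag, the best result known to me is Ureña's [U, Theorem 1.1]. It assumes that $D=D(x)$ is $C^1$ and bounded, and that $\sqrt{|x|}\,\nabla D(x)\to0$ as $x\to0$. It gives an arc whenever $|\Theta|<2\pi$, unique if $\Theta=0$. Remarks (i)–(iii) after that theorem pose the three questions treated here.

**Theorem 1 (existence).** *Suppose that, for some locally bounded $k:(0,\infty)\to[0,\infty)$,*
$$D(t,x,v)\le k(|x|)\left(|x|^{-3/2}+\frac{|v|}{|x|}\right).\tag{G}$$
*Let $r_A,r_B,T>0$ be arbitrary.*

* (a) *There is an arc for every $|\Theta|<\pi$.*
* (b) *If $k(r)\to0$ as $r\to0$, there is an arc for every $|\Theta|<2\pi$.*
* (c) *If $D=D(x)$, the arc with $\Theta=0$ is unique.*

Every continuous $D(x)$ satisfies (G). Thus Ureña's whole conclusion holds under the single hypothesis $|x|^{3/2}D(x)\to0$ as $x\to0$. Part (b) also covers quadratic atmospheric drag, $D=\varrho(t,x)|v|$ with $\varrho$ bounded.

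**Theorem 2 (sharpness).**

* (a) *For $D=|x|^{-3}$ and $T<1$, there is no arc with $|\Theta|\ge\pi$.*
* (b) *Let $D=\kappa|v|^\alpha|x|^{-\beta}$ with $\kappa>0$, $\alpha\ge0$, $\beta\in\mathbb R$. Arcs exist for all $r_A,r_B,T>0$ and all $|\Theta|<2\pi$ if and only if $\alpha\le1$ and $\alpha+2\beta<3$.*

The line $\alpha+2\beta=3$ is also known to be critical for the forward dynamics of this classical family [MM, KO].

**Theorem 3 (uniqueness).**

* (a) *If $D=D(t)$ and $|\Theta|\le\pi$, there is exactly one arc for all $r_A,r_B,T>0$.*
* (b) *For every constant $D\equiv d>0$ and every $\pi<|\Theta|<2\pi$, there are $r_A,r_B,T$ admitting at least two arcs.*
* (c) *For every $0<|\Theta|<2\pi$ there is a nonnegative $D(x)\in C_c^\infty(\mathbb C\setminus\{0\})$, with arbitrarily small supremum, for which the data $r_A=r_B=1$, $T=|\Theta|$ admit a continuum of arcs.*

The drags in (b) and (c) satisfy Ureña's hypotheses, so his uniqueness question has a negative answer.

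**Theorem 4 (several revolutions).** *Let $|\Theta|>2\pi$. In the existence statements assume $\Theta\notin2\pi\mathbb Z$.*

* (a) *Let $D\le D_*$ be locally Lipschitz in $(x,v)$. If $r_A,r_B<\rho$ and $48D_*|\Theta|\rho^{3/2}\le1$, there are at least two arcs for every $T\ge16|\Theta|\rho^{3/2}$.*
* (b) *If $D\ge d>0$ and $d\,r_B^{3/2}\ge\sqrt2$, there is no arc.*
* (c) *Let $D\equiv d>0$ and put*
$$\Theta_B=\frac1{3d}\Big(\frac2{r_B}\Big)^{3/2}.$$
*If $|\Theta|\le\Theta_B-47$, then for every $r_A$ there are at least two arcs for all large $T$. If $|\Theta|\ge\Theta_B+53$, there is no arc for any $r_A$ and $T$.*

From [U] we borrow the continuation from the rectilinear problem and the argument for Theorem 1(c). The Levi-Civita variables and the eccentricity vector were applied to damped Kepler problems in [MOR1, MOR2, U].

## 2. Basic identities

Along a solution, put
$$c=r^2\dot\theta,\qquad h=\tfrac12|v|^2-\tfrac1r,\qquad P(t)=\exp\int_0^tD .$$
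Then
$$\dot c=-Dc,\qquad \dot h=-D|v|^2,\qquad \frac d{dt}(P\dot x)=-\frac{Px}{r^3},\qquad \frac d{dt}(P\dot r)=P\Big(\frac{c^2}{r^3}-\frac1{r^2}\Big).\tag{1}$$
So $c$ either vanishes identically or never vanishes. All our hypotheses are invariant under reflection, and **we assume $\Theta\ge0$ and $c\ge0$ from now on.**

If $c>0$, we may use $\theta$ as the independent variable, writing $'=d/d\theta$. With $u=1/r$ and $f=1/c^2$, equation (K) is equivalent to the Binet system
$$u''+u=f,\qquad f'=2Df^{3/2}u^{-2},\qquad t'=f^{1/2}u^{-2}.\tag{2}$$

The eccentricity vector $E=-icv-x/r$ satisfies
$$|E|^2=1+2hc^2,\qquad \frac{c^2}r=1+\Big\langle E,\frac xr\Big\rangle,\qquad \dot E=-2D\Big(E+\frac xr\Big).\tag{3}$$
We record two consequences for solutions with $c>0$.

First, suppose $D$ is bounded. On bounded time intervals $c$, $1/c$ and $E$ are bounded. Hence so are $1/r\le(1+|E|)/c^2$ and $|v|\le(1+|E|)/c$. The solution therefore extends to all $t\in\mathbb R$.

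Second, for a fixed unit vector $\nu$,
$$\frac d{dt}\,\frac{1+\langle E,\nu\rangle}{c^2}=\frac{2D\,(1-\langle x/r,\nu\rangle)}{c^2}\ge0 .$$
Consequently
$$0<\frac1{r(t)}\le\frac{1+\langle E(T),e^{i\theta(t)}\rangle}{c(T)^2}\qquad(t\le T).\tag{4}$$

## 3. Existence

**Lemma 5.** *Fix $r_A,r_B,T,k$ and $\Theta_0<2\pi$. Assume that $\Theta_0<\pi$, or that $k(r)\to0$ as $r\to0$. Then $r$, $1/r$ and $|v|$ are bounded uniformly over all $D$ satisfying (G) and all arcs with $0\le\Theta\le\Theta_0$.*

*Proof.* **Step 1: upper bound for $r$.** Suppose $r$ attains a maximum greater than $\max(r_A,r_B)$ at $t_0$. Let $t_1$ be the first later time with $r=r_B$. Since $P$ is nondecreasing, (1) gives $\dot r(t)\ge-(t-t_0)/r_B^2$ on $[t_0,t_1]$. So in all cases
$$r\le R:=\max\Big(r_A,\ r_B+\frac{T^2}{2r_B^2}\Big).\tag{5}$$
This bound holds for every $D\ge0$ and every $\Theta$.

**Step 2: length and final energy.** Let $y$ be a Cartesian coordinate of $x$. Since $\Theta<2\pi$, either $y\equiv0$ or $y$ has at most two zeros. In the second case, (1) and Rolle's theorem show that $\dot y$ has at most three zeros. So the total variation of $y$ is at most $8R$, and
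$$\int_0^T|v|\,dt\le16R .$$
In particular $|v|\le16R/T$ at some time. As $h$ is nonincreasing,
$$h(T)\le\tfrac12(16R/T)^2.\tag{6}$$

**Step 3: lower bound for $r$ when $\Theta_0<\pi$.** The function $y=r\cos(\theta-\Theta/2)$ is positive, and $P\dot y$ is strictly decreasing. Thus $y$ has no interior minimum, and $r\ge y\ge\min(r_A,r_B)\cos(\Theta_0/2)$.

**Step 4: lower bound for $r$ when $k(r)\to0$.** Suppose that arcs $x_j$, with drags $D_j$, have minimum radii $r_j\to0$, attained at interior times $t_j$. At any zero of $\dot r$, (1) gives
$$r\ddot r=|v|^2-1/r=2h+1/r.\tag{7}$$
After passing to a subsequence, one of the following two cases occurs.

*Case 1: $\limsup r_jh_j(t_j)\le0$.* Put $X_j(\tau)=x_j(t_j+r_j^{3/2}\tau)/r_j$, and let dots on $X_j$ denote $d/d\tau$. Then $|X_j|\ge1$, and by (G),
$$\Big|\ddot X_j+\frac{X_j}{|X_j|^3}\Big|\le k(r_j|X_j|)\,(1+|\dot X_j|)\,|\dot X_j| .$$
The right side tends to zero uniformly on bounded subsets of phase space.

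By (7), a subsequence of the data at $\tau=0$ converges to the data of an undamped Kepler solution $X$ with
$$|X(0)|=1,\qquad \dot X(0)\perp X(0),\qquad 1\le|\dot X(0)|^2\le2 .$$
This orbit is a nondegenerate ellipse or parabola. It therefore sweeps an angle greater than $\Theta_0$ on some interval $[-L,L]$.

By Gronwall's inequality, $X_j-X\to0$ in $C^1$ on the part of $[-L,L]$ where $X_j$ is defined. At the endpoints of its domain, $|X_j|\to\infty$. So for large $j$ the domain contains $[-L,L]$, and $x_j$ sweeps more than $\Theta_0$. This is a contradiction.

*Case 2: $r_jh_j(t_j)\ge2\eta$ for some fixed $\eta>0$.* We show that $h_j(T)\to\infty$, and omit the index on functions of $t$.

Let $[t_j,b_j]$ be the largest subinterval of $[t_j,T]$ starting at $t_j$ on which $rh\ge\eta$. On it, $\dot r\ge0$ by (7). Also $r|v|^2\ge2$, so $D\le2k(r)|v|/r$. Moreover $|v|^2\le2(1+1/\eta)h$ and $|v|\le\dot r+r\dot\theta$. With $K=4(1+1/\eta)$, these inequalities and (1) give
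$$\frac d{dt}\log(rh)\ge\big(1-Kk(r)\big)\frac{\dot r}r-Kk(r)\,\dot\theta .\tag{8}$$

Fix $\rho\in(0,r_B)$ with $Kk\le1/10$ on $(0,\rho]$. While $r\le\rho$, integration of (8) yields
$$rh\ge2\eta e^{-\pi/5}(r/r_j)^{9/10}>\eta\,(r/r_j)^{9/10}.$$
After $r$ passes $\rho$, the quantity $\log(rh)$ can decrease by at most
$$K\Big(\sup_{[\rho,R]}k\Big)\big(\log(R/\rho)+2\pi\big).$$
So there $rh\ge\gamma r_j^{-9/10}$, with $\gamma>0$ independent of $j$.

For large $j$ it follows that $rh>\eta$ on all of $[t_j,b_j]$. Hence $b_j=T$ and $r_Bh(T)\ge\gamma r_j^{-9/10}\to\infty$, contradicting (6).

**Step 5: speed.** Now $r$ lies in a fixed compact subinterval of $(0,\infty)$. So (G) gives $|\dot v|\le C(1+|v|)^2$. By Step 2, the oscillation of $\log(1+|v|)$ is at most $C(T+16R)$, and $|v|\le16R/T$ at some time. ∎

**Proof of Theorem 1.** For (a) and (b), consider
$$\ddot r=\sigma(r\dot\theta^2-r^{-2})-\lambda D\dot r,\qquad \ddot\theta=-2\sigma\dot r\dot\theta/r-\lambda D\dot\theta,$$
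with $(r,\theta)(0)=(r_A,0)$ and $(r,\theta)(T)=(r_B,\lambda\Theta)$. Let $(\sigma,\lambda)$ move along the two segments $(0,0)\to(1,0)\to(1,1)$.

On the first segment, the second equation forces $\theta\equiv0$. Then $r$ is concave, so $r\ge\min(r_A,r_B)$ and $\ddot r$ is uniformly bounded. On the second segment, solutions are arcs with drag $\lambda D$ and angle $\lambda\Theta$, so Lemma 5 applies. Thus, for some $C$, all solutions with $r>0$ lie in
$$\Omega=\{(r,\theta)\in C^1([0,T],\mathbb R^2):\ \min r>1/C,\ \|(r,\theta)\|_{C^1}<C\}.$$

Inverting $d^2/dt^2$ with the given boundary values produces a compact homotopy of fixed point problems on $\overline\Omega$. It has no fixed point on $\partial\Omega$. At $(0,0)$ the map is constant with value in $\Omega$, so the Leray–Schauder degree is $1$. Hence there is a solution at $(1,1)$.

For (c), arcs with $\Theta=0$ solve $\ddot r+D(r)\dot r=-r^{-2}$. Suppose two of them satisfy $r_1<r_2$ on $(a,b)$, with equality at $a$ and $b$. The integrals $\int_a^bD(r_i)\dot r_i\,dt$ coincide, so
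$$\big[\dot r_2-\dot r_1\big]_a^b=\int_a^b(r_1^{-2}-r_2^{-2})\,dt>0 .$$
But the left side is nonpositive. ∎

## 4. Proof of Theorem 2

**(a)** Suppose $\theta(t_1)=\pi$ with $t_1\le T<1$. Then $y=r\sin\theta$ is positive on $(0,t_1)$ and has simple zeros at both ends. So $W=P\,((1-t)\dot y+y)$ satisfies $W(0)>0>W(t_1)$. However, (1) and $\dot P=P/r^3$ give $\dot W=tPy/r^3\ge0$, a contradiction.

**(b)** Write
$$D=\kappa\,r^{(3-\alpha-2\beta)/2}\,(|v|/r)^\alpha\,(r^{-3/2})^{1-\alpha}.$$
If $\alpha\le1$ and $\alpha+2\beta<3$, Theorem 1(b) applies.

*Suppose $\alpha>1$.* Take $r_A=1$, $r_B=2$ and $\Theta=0$. Since $P\dot r$ is strictly decreasing, $\dot r>0$ until $r$ first reaches $2$. During this time $\ddot r\le-m\dot r^{1+\alpha}$, with $m=\kappa\min(1,2^{-\beta})$. Hence $\dot r\le(\alpha mt)^{-1/\alpha}$, and so $1\le\int_0^T(\alpha mt)^{-1/\alpha}dt$. This fails for small $T$.

*Suppose $\alpha\le1$ and $\alpha+2\beta\ge3$.* Take $r_A=r_B=T=1/2$, so that $r\le1$ by (5). Assume that arcs exist for a sequence of angles $\Theta\uparrow2\pi$. Since $|v|\ge c/r$, (2) gives
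$$u''+u=f,\qquad f'\ge2\kappa f\,(f/u)^{(1-\alpha)/2}.$$
Both relations are preserved when $u$ and $f$ are divided by $\max u$. So we may assume that $\max u=1$, and then $f'\ge2\kappa f^{(3-\alpha)/2}$.

Let $\mu$ be the positive measure $f'\,ds$ plus an atom of mass $f(0)$ at $0$. Variation of constants and an integration by parts give
$$u(\theta)=a\cos\theta+b\sin\theta+\int_{[0,\theta]}\big(1-\cos(\theta-s)\big)\,d\mu(s).$$
Here $0<a=u(0)=u(\Theta)\le1$ and $b\le u(\pi/2)\le1$. Evaluating at $\Theta$, where $\sin\Theta<0$, we get
$$I:=\int_{[0,\Theta]}\big(1-\cos(\Theta-s)\big)\,d\mu(s)\le1-\cos\Theta+|\sin\Theta|\longrightarrow0 .$$

Put $F=f(3\pi/2)=\mu([0,3\pi/2])$. On $[3\pi/2,7\pi/4]$ we have $f'\ge2\kappa F^{(3-\alpha)/2}$, and $1-\cos(\Theta-s)$ stays away from zero. Hence $F\to0$.

Positivity of $u$ at $\pi/2$, $\pi$ and $3\pi/2$ gives $a\le2F$ and $|b|\le2F$. Finally, $1-\cos(\theta-s)\le1-\cos(\Theta-s)$ for $3\pi/2\le s\le\theta\le\Theta$. Therefore $1=\max u\le6F+I\to0$, a contradiction. ∎

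## 5. Proof of Theorem 3

When $D=D(t)$, the function $P$ does not depend on the solution. Then (K) is the Euler–Lagrange equation of
$$\mathcal A(x)=\int_0^TP\Big(\tfrac12|\dot x|^2+\frac1{|x|}\Big)dt .$$

### (a) Uniqueness for $\Theta\le\pi$

Since $D$ is bounded on $[0,T]$, existence follows from Theorem 1(b).

Let $x$ be an arc. The function $y=r\cos(\theta-\Theta/2)$ is positive on $(0,T)$ and solves $\frac d{dt}(P\dot y)=-Py/r^3$. For $w\in C_c^\infty((0,T),\mathbb C)$, integration by parts gives Jacobi's identity
$$\int_0^TP\Big(|\dot w|^2-\frac{|w|^2}{r^3}\Big)dt=\int_0^TPy^2\Big|\frac d{dt}\frac wy\Big|^2dt\ge0 .$$
By density, the left side is nonnegative for all $w\in H_0^1$.

Let $\tilde x=x+w$ be another arc with the same data. Strict convexity of $s\mapsto s^{-1/2}$ gives
$$\frac1{|\tilde x|}\ge\frac1r-\frac{|\tilde x|^2-r^2}{2r^3}=\frac1r-\frac{\langle x,w\rangle}{r^3}-\frac{|w|^2}{2r^3},$$
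with equality only where $|\tilde x|=r$. In $\mathcal A$, the terms linear in $w$ cancel by (1). Hence $\mathcal A(\tilde x)\ge\mathcal A(x)$, with equality only if $|\tilde x|\equiv r$.

Exchanging the two arcs shows that equality holds. Both angular velocities are then constant multiples of $1/(Pr^2)$, and both have integral $\Theta$. So $\tilde x=x$. ∎

### (b) Non-uniqueness for constant drag

Fix $d>0$ and $\pi<\Theta<2\pi$. The idea is that constant drag recaptures even a very fast, almost straight fly-by, and the resulting arc is not a local minimizer of $\mathcal A$.

We use the following special case of [PW, Theorem 2.1]; see also [FPR].

> Let $J_\lambda$, $\lambda\in[0,1]$, be a $C^2$ family of functionals on a separable real Hilbert space. Suppose each has $0$ as a critical point, with Hessian of the form identity plus compact. If the Hessians at $\lambda=0$ and $\lambda=1$ are invertible and have different Morse indices, then some $J_\lambda$ has a nonzero critical point.

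**Step 1: every solution with $c>0$ has $\theta(t)\to\infty$.** The solution exists for all time by Section 2. Suppose $\theta\uparrow\theta_\infty<\infty$, and put $y=r\cos(\theta-\theta_\infty)$. For large $t$ we have $y\ge r/2$, and $\dot y+d\,y$ has derivative $-y/r^3\le-1/(2r^2)$.

Thus $\dot y+d\,y$ is bounded above, so $y$ and $r$ are bounded. But then $\dot y+d\,y\to-\infty$, which contradicts $y>0$.

**Step 2: a family of functionals.** Put $p=r'/r$, $q=r/c^2$ and $\delta=d\,r^2/c$. By (2),
$$p'=1+p^2-q,\qquad q'=q(p+2\delta),\qquad\delta'=\delta(2p+\delta).\tag{9}$$
Since $\delta^2/q=d^2r^3$, the initial values
$$\lambda=(p,q,\delta)(0)\in\Lambda:=\mathbb R\times(0,\infty)^2$$
parametrize the solutions with $\theta(0)=0$ and $c>0$. By Step 1, each $\lambda$ determines an arc $x_\lambda$ of angle $\Theta$, whose data $r_A,r_B,T$ depend on $\lambda$. The solution of (9) on $[0,\Theta]$ is real analytic in $\lambda$.

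For $\zeta=\xi+i\eta\in H_0^1((0,\Theta),\mathbb C)$, the path $x_\lambda(t)e^{\zeta(\theta(t))}$ has the same data as $x_\lambda$, including the angle. Since $Pc=c(0)$, its action is $c(0)J_\lambda(\zeta)$, where
$$J_\lambda(\zeta)=\int_0^\Theta\Big(\tfrac12e^{2\xi}\big[(p+\xi')^2+(1+\eta')^2\big]+qe^{-\xi}\Big)d\theta .$$
This functional is smooth in $(\lambda,\zeta)$. Its critical points correspond to the arcs with these data, and $\zeta=0$ is one of them.

Using $\int4p\xi\xi'=-2\int(1+p^2-q)\xi^2$, its Hessian at $0$ is
$$Q_\lambda(\zeta)=\int_0^\Theta\big(\xi'^2+\eta'^2+4\xi\eta'+3q\xi^2\big)=\int_0^\Theta\big(\xi'^2+(3q-4)\xi^2+(\eta'+2\xi)^2\big).$$
This form is a compact perturbation of $\int|\zeta'|^2$. Its kernel consists of the solutions of
$$\xi''=2\eta'+3q\xi,\qquad\eta''=-2\xi'$$
that vanish at $0$ and $\Theta$. So $Q_\lambda$ is degenerate exactly at the zeros of a real analytic $2\times2$ determinant $\mathcal D(\lambda)$.

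**Step 3: a positive definite Hessian.** Suppose first that $q\equiv1$, and let $\bar\xi$ be the mean of $\xi$. The Cauchy–Schwarz inequality and Wirtinger's inequality for $\Theta$-periodic functions give
$$Q(\zeta)\ge\int\big(\xi'^2-(\xi-\bar\xi)^2\big)+3\Theta\bar\xi^2\ge\Big(1-\frac{\Theta^2}{4\pi^2}\Big)\int\xi'^2 .$$
Also $Q(\zeta)=\int\eta'^2$ if $\xi=0$. Thus $Q$ is positive definite, and it is coercive by compactness of the perturbation.

The point $(0,1,0)$ is an equilibrium of (9). So for $\lambda_0=(0,1,\varepsilon)$ with $\varepsilon$ small, $q$ is uniformly close to $1$ and $Q_{\lambda_0}$ is coercive. In particular $\mathcal D\not\equiv0$, and the nondegenerate parameters are dense in $\Lambda$.

**Step 4: a negative direction.** For $0<L<\pi$, define
$$\xi=1-\cos(2\pi\theta/L)\ \text{ on }[0,L],\qquad\xi=0\ \text{ on }[L,\Theta],\qquad\eta(\theta)=\frac{2L\theta}\Theta-2\int_0^\theta\xi .$$
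Then $\zeta\in H_0^1$ and
$$Q_\lambda(\zeta)=\frac{2\pi^2}L-6L+\frac{4L^2}\Theta+3\int_0^Lq\xi^2 .$$
As $L\uparrow\pi$, the sum of the first three terms tends to $4\pi(\pi/\Theta-1)<0$. Fix $L<\pi$ for which this sum is negative.

System (9) has the solution $(\tan(\theta-L/2),0,0)$ on $[0,L]$. Hence for $\lambda=(-\tan(L/2),\varepsilon,\varepsilon)$ we have $q\to0$ uniformly on $[0,L]$ as $\varepsilon\to0$. So $Q_\lambda(\zeta)<0$ for small $\varepsilon$. By Step 3, a nearby parameter $\lambda_1$ is nondegenerate and has positive Morse index.

Apply the quoted theorem on the segment from $\lambda_0$ to $\lambda_1$. Some $J_\lambda$ has a critical point $\zeta\ne0$. Then $x_\lambda$ and $x_\lambda e^\zeta$ are distinct arcs with the same data. ∎

### (c) A continuum of arcs

We perturb the circular arc $u=f=1$. Given a bounded function $\chi$ on $[0,\Theta]$ and small $(a,b,\varepsilon)$, let
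$$f=1+a+\varepsilon\chi,\qquad u''+u=f,\qquad u(0)=1,\quad u'(0)=b .$$
We impose
$$u(\Theta)=1,\qquad\int_0^\Theta f^{1/2}u^{-2}\,d\theta=\Theta.\tag{10}$$
For a variation $y$ of $u$ at the circular arc, these conditions linearize to
$$y(\Theta)=0,\qquad\int_0^\Theta(y''-3y)\,d\theta=0.\tag{11}$$

We need an elementary fact. Suppose $y''+y$ is constant on $[0,L]$, where $L<2\pi$, and that $y(0)=y(L)=0$ and $y'(0)=b$. Then
$$y=b\,\frac{\cos(\theta-L/2)-\cos(L/2)}{\sin(L/2)},\qquad y'(L)=-b,\qquad\int_0^Ly=b\,g(L).$$
Here $g(L)=2-L\cot(L/2)$ is positive and strictly increasing on $(0,2\pi)$.

For a variation in $(a,b)$ alone, (11) therefore gives $b(2+3g(\Theta))=0$, so the variation is trivial. The implicit function theorem yields solutions $(u_\varepsilon,f_\varepsilon)$ of (10), smooth in $\varepsilon$. The function $y=\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$ is the unique solution of (11) with $y(0)=0$ and $y''+y-\chi$ constant. It depends continuously, in the uniform norm, on $\chi\in L^1$.

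First let $\chi$ be the indicator function of $[s,\Theta]$, where $0<s<\Theta$ and $s\ne\Theta/2$. We claim that $y(s)\ne0$. Otherwise, the elementary fact applies on $[0,s]$ and on $[s,\Theta]$, and gives
$$\int_0^\Theta y''=0,\qquad\int_0^\Theta y=y'(0)\big(g(s)-g(\Theta-s)\big).$$
By (11), $y'(0)=0$, and so $y\equiv0$. This is impossible because $\chi$ is not constant.

By approximation, we can choose a smooth nondecreasing $\chi$ and an open interval $I\Subset(0,\Theta)$ with $\operatorname{supp}\chi'\subset I$ and $y\ne0$ on $\bar I$. For small $\varepsilon_0$, the map $(\theta,\varepsilon)\mapsto e^{i\theta}/u_\varepsilon(\theta)$ is then a diffeomorphism of $I\times(0,\varepsilon_0)$ onto an open set.

Take $\varphi\in C_c^\infty((0,\varepsilon_0),[0,1])$ equal to $1$ on an interval. On that open set define
$$D\Big(\frac{e^{i\theta}}{u_\varepsilon(\theta)}\Big)=\varphi(\varepsilon)\,\frac{\varepsilon\,\chi'(\theta)\,u_\varepsilon(\theta)^2}{2f_\varepsilon(\theta)^{3/2}},$$
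and put $D=0$ elsewhere. This function is smooth, nonnegative, compactly supported and $O(\varepsilon_0)$. Whenever $\varphi(\varepsilon)=1$, the pair $(u_\varepsilon,f_\varepsilon)$ satisfies (2) and (10), so it defines an arc. These arcs are distinct. ∎

## 6. Proof of Theorem 4

All solutions in this section have $c>0$. The symbol $\Delta$ denotes the increment over a time interval.

### 6.1 Angle swept and energy lost

Introduce the Levi-Civita variables $z=\sqrt r\,e^{i\theta/2}$ and $ds=dt/r$. Equation (K) becomes $z_{ss}+Drz_s=hz/2$. So for any constant $\theta_*$, the function $y=\sqrt r\sin((\theta-\theta_*)/2)$ has simple zeros and satisfies
$$y_{ss}+Dr\,y_s=\tfrac12hy.\tag{12}$$

On a time interval where $h<0$, put
$$\omega=\sqrt{-2h},\qquad n=\omega^3,\qquad d\tau=\omega\,ds,$$
$$X=r|v|^2-1=1-r\omega^2,\qquad Y=\omega\langle x,v\rangle,\qquad\Phi=2\arg(2y_s+i\omega y).$$
Then $X^2+Y^2\le1$, because $Y^2\le(r\omega^2)(r|v|^2)=1-X^2$. From (K), (1) and (12),
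$$\omega\omega_s=Dr|v|^2,\qquad\langle x,v\rangle_s=X-Dr\langle x,v\rangle,\qquad\Phi_s=\omega+\Big(\frac{\omega_s}\omega+Dr\Big)\sin\Phi .$$
Since $\omega_s/\omega+Dr=2D/\omega^2$, we obtain
$$t_\tau=\frac{1-X}n,\qquad n_\tau=3D(1+X),\qquad Y_\tau=X+\frac{2D}nXY,\qquad\Phi_\tau=1+\frac{2D}n\sin\Phi.\tag{13}$$

Choose $\theta_*$ to be the value of $\theta$ at the left end of the interval. Then $\Phi$ and $\theta-\theta_*$ meet $2\pi\mathbb Z$ at the same times, namely the zeros of $y$, and both cross it upwards. Hence
$$|\Delta\Phi-\Delta\theta|<2\pi.\tag{14}$$

**Lemma 6.** *Let $D\ge d>0$, $\theta(0)=0$ and $\theta(t_2)=2\pi$. Then $h<0$ and $n\ge2d$ for all $t\ge t_2$.*

*Proof.* Take $\theta_*=0$. Then $y>0$ on $(0,t_2)$, $y_s>0$ at $t=0$, and $y_s=0$ at some $t_1\in(0,t_2)$. By (12), $(Py_s)_s=hPy/2$. So $h$ is negative somewhere before $t_1$, and therefore from $t_1$ on.

Between $t_1$ and $t_2$, the angle $\Phi$ goes from $\pi$ to $2\pi$. When it first equals $3\pi/2$ we have $\Phi_\tau\ge0$, and (13) gives $n\ge2D\ge2d$. Finally, $n$ is nondecreasing. ∎

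Since $v(T)\neq0$, we have $n(T)<(2/r_B)^{3/2}$. Together with Lemma 6, this **proves Theorem 4(b)**.

**Lemma 7.** *Let $D\equiv d>0$ and $m=n/d$. On any time interval where $h<0$ and $m\ge2$,*
$$\Big|\Delta\theta-\frac{\Delta m}3\Big|<46,\qquad\Delta t\le\frac{2(\Delta m+6)}{3d}.$$

*Proof.* By (13) and $|XY|\le1/2$,
$$(m-3Y)_\tau=3-6XY/m\ge3/2 .$$
So $\Delta\tau\le\frac23(\Delta m+6)$. The second estimate follows because $t_\tau\le2/n\le1/d$.

Measuring $\tau$ from the left end, we also get $m\ge\max(2,\frac32\tau-4)$. Hence $\int m^{-2}d\tau\le4/3$. Put
$$\Psi=\Phi-\frac m3+Y+\frac{2\cos\Phi-Y^2}m .$$
On differentiating with (13), the terms of order $1$ and $1/m$ cancel, leaving
$$\Psi_\tau=-\frac{4\sin^2\Phi+4XY^2+3(1+X)(2\cos\Phi-Y^2)}{m^2}.$$
Thus $|\Psi_\tau|\le26/m^2$ and $|\Delta\Psi|\le104/3$. The last two terms of $\Psi$ change by at most $2$ and $3$ respectively. By (14),
$$|\Delta\theta-\Delta m/3|<2\pi+5+104/3<46.\qquad∎$$

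If an arc exists with $D\equiv d$ and $\Theta>2\pi$, Lemmas 6 and 7 on $[t_2,T]$ give $\Theta<2\pi+\Theta_B+46$. This **proves the nonexistence statement in Theorem 4(c)**.

### 6.2 A shooting lemma

Let $D\le D_*$ be locally Lipschitz in $(x,v)$. Fix $r_A,r_B,T$, an angle $\Theta>2\pi$ with $\Theta\notin2\pi\mathbb Z$, and $H_0\in(-1/r_B,0)$. For $(\psi,H)\in(0,\pi)\times[H_0,0]$, solve (K) backwards from
$$r(T)=r_B,\qquad\theta(T)=\Theta,\qquad v(T)=\sqrt{2H+2/r_B}\;e^{i(\Theta+\psi)} .$$
This solution has $c>0$ and $h(T)=H$, and it exists on $[0,T]$ by Section 2. The swept angle $S=\theta(T)-\theta(0)$ and the radius $r(0)$ are continuous in $(\psi,H)$.

**Lemma 8.** *There are at least two arcs if the following conditions hold.*

1. *$S(\psi,H_0)>\Theta$ for all $\psi$.*
2. *There is a continuous $\psi_*:[H_0,0]\to(0,\pi)$ such that $r(0)>r_A$ at every point $(\psi_*(H),H)$ where $S=\Theta$.*

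*Proof.* If $H=0$, then $|E(T)|=1$. By (4), the solution never points in the direction $-E(T)$. Hence $S(\psi,0)<2\pi<\Theta$.

Next we claim that, for $\psi$ close enough to $0$ or $\pi$, the equality $S=\Theta$ implies $r(0)<r_A$. Otherwise there is a sequence of solutions with $S=\Theta$, $r(0)\ge r_A$ and $c(T)\to0$. Then $\max c\le e^{D_*T}c(T)\to0$. By the Cauchy–Schwarz inequality,
$$\int_0^T\frac{c^2}r\,dt\le\Big(\int_0^T\frac c{r^2}\,dt\Big)^{1/2}\Big(\int_0^Tc^3dt\Big)^{1/2}\le\big(\Theta T\max c^3\big)^{1/2}\to0 .$$
Moreover, by (1),
$$\frac d{dt}(hc^2)=-4Dhc^2-2Dc^2/r,\qquad h(T)c(T)^2\to0 .$$
Gronwall's inequality gives $hc^2\to0$ uniformly. Therefore $|E+x/r|^2=2hc^2+2c^2/r$ tends to zero at $t=0$, at $t=T$, and in $L^1(0,T)$.

By (3), $E(T)-E(0)\to0$. But $E(0)\to-1$ and $E(T)\to-e^{i\Theta}\ne-1$. This proves the claim.

Choose $0<\varepsilon<\min\psi_*$ so small that the claim applies at $\psi=\varepsilon$. Put $\psi=(1-\sigma)\varepsilon+\sigma\psi_*(H)$ for $(\sigma,H)\in[0,1]\times[H_0,0]$, and define
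$$F=S-\Theta,\qquad G=r(0)-r_A+K(2\sigma-1)|F| .$$
Then $F>0$ at $H=H_0$ and $F<0$ at $H=0$. For large $K$, the claim, condition 2 and compactness give $G<0$ at $\sigma=0$ and $G>0$ at $\sigma=1$.

The Poincaré–Miranda theorem provides a common zero of $F$ and $G$. This is an arc with $\psi<\psi_*(H)$. The same argument near $\psi=\pi$ gives an arc with $\psi>\psi_*(H)$. ∎

### 6.3 Proof of Theorem 4(a)

Take $H_0=-1/(2\rho)$ and $n_0=\rho^{-3/2}$. We check the conditions of Lemma 8.

*Condition 1.* Suppose $H=H_0$ and $S\le\Theta$. Then $n(T)=n_0$. Let $[t_1,T]$ be the largest subinterval of $[0,T]$ on which $h<0$ and $n\ge n_0/2$. There $D/n\le1/4$, so $\Phi_\tau\ge1/2$. By (13) and (14),
$$\Delta\tau<2(\Theta+2\pi)<4\Theta,\qquad\Delta n\le6D_*\Delta\tau<n_0/2 .$$
Hence $t_1=0$. Since $t_\tau\le4/n_0$, we get $T<16\Theta\rho^{3/2}$, contrary to the hypothesis.

*Condition 2.* For $H\in[H_0,0]$, consider the monic quadratic
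$$a^2-1-2Hr_B(1-a\cos\Theta).$$
It is negative at $a=0$ and nonnegative at $a=1$. So it has a unique positive root $a(H)\le1$, which is continuous in $H$. Put
$$c_1=\sqrt{r_B(1-a\cos\Theta)}>0,\qquad v(T)=i(e^{i\Theta}-a)/c_1 .$$
This velocity gives $c(T)=c_1$ and $E(T)=-a$, and hence $h(T)=H$ by (3). It therefore defines a continuous $\psi_*(H)\in(0,\pi)$.

If $S=\Theta$, then $\theta(0)=0$, and (4) yields
$$\frac1{r(0)}\le\frac{1-a}{c_1^2}=\frac{-2H}{1+a}\le\frac1\rho<\frac1{r_A}.$$
Lemma 8 applies. ∎

### 6.4 Existence in Theorem 4(c)

Let $\Theta\le\Theta_B-47$. As $H_0\downarrow-1/r_B$, the number $m_0=(-2H_0)^{3/2}/d$ tends to $3\Theta_B$. So we can fix $H_0\in(-1/r_B,0)$ with
$$(m_0-2)/3-46>\Theta .$$

*Condition 1.* Let $T>2(m_0+4)/(3d)$ and $H=H_0$. By the time estimate in Lemma 7, the backward solution reaches $m=2$ at some $t_1>0$. The angle estimate on $[t_1,T]$ then gives $S>\Theta$.

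*Condition 2.* Take $\psi_*\equiv\pi/2$. Then $c(T)\ge c_*:=r_B\sqrt{2H_0+2/r_B}>0$. Suppose $S=\Theta$ and $r(0)\le r_A$. By (1) and (5),
$$c_*(e^{dT}-1)\le c(0)-c(T)=d\int_0^\Theta r^2\,d\theta\le d\,\Theta\,\max\Big(r_A,\ r_B+\frac{T^2}{2r_B^2}\Big)^2 .$$
This is false for all large $T$, uniformly in $H$. Lemma 8 gives two arcs. ∎
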